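# Arbitrary-order suppression of frequency collisions in parametrically modulated superconducting lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric modulation activates entangling gates between detuned superconducting qubits, but it also creates sidebands that can collide with unwanted transitions. The Floquet framework of Ma *et al.* avoids the major collisions of small circuits. It leaves a population error of order $\varepsilon^2$, where $\varepsilon$ is the ratio of the coupling to the available frequency range, and it uses a solver of typically exponential cost. Here we treat the same model on any lattice of bounded degree, with simultaneous tones, pulse ramps, and counterrotating terms. We prove an error bound that includes every collision and is independent of the number of qubits. We then give a linear-time frequency allocation for which the population error per gate is at most $\exp[-c\ln^2(1/\varepsilon)/\ln\ln(1/\varepsilon)]$, under either qubit or coupler modulation. For directly coupled qubits we also construct parallel $i$SWAP gates whose total coherent error, including ZZ and many-body crosstalk, is $O(\varepsilon^p)$ for any $p$, at an arbitrarily small fractional cost in gate time. The results are asymptotic in $\varepsilon$, and their constants are too large to certify present devices.

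## I. Introduction

Superconducting processors run many entangling gates at once, and their accuracy depends on choosing circuit frequencies and control pulses together. Parametric modulation is a standard way to perform these gates. A flux tone on a qubit [1] or a coupler [2] supplies the energy difference between two states and makes a static coupling resonant.

The same tone gives sidebands to other transitions, and a sideband near resonance is a frequency collision. Ma, Zhao, Tan, and Yu [3] mapped these collisions in two- and three-mode circuits, building on earlier Floquet analysis [4]. They estimate the error by adding independent Rabi probabilities, turn it into frequency constraints, and pass these to a satisfiability-modulo-theories (SMT) solver. They note that the method misses some collisions and that the solver typically scales exponentially. They leave ramps and multitone drives on large lattices as open problems.

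Other work addresses parts of this task. Frequencies have been allocated by optimizing over lists of few-body collisions [5–8], most recently with a cluster-stitching heuristic of linear cost [8]. Many-body resonances of idle arrays have been studied through localization [9]. For single gates, recent pulses cancel selected leakage channels [10,11], and an instantaneous-frame theory describes strong drives [12]. Numerical optimal control has reduced crosstalk in chains of up to 50 qubits [13].

Arbitrary-order suppression is also known for systems of fixed size, through corrected gates [14,15] or smooth ramps [16]. The usual conditions involve the norm of the whole perturbation, which grows with the lattice, or a spectral gap, which closes between its excited states. We know of no earlier result that suppresses the errors of parametric gates to arbitrary order uniformly in the lattice size.

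This article proves such a result. Let $J$ be the coupling scale, $W$ the range within which each frequency may be chosen, $\varepsilon=J/W$, and $L=\ln(1/\varepsilon)$. Table I gives the comparison.

**Table I.** Comparison with Ref. [3]. The last row concerns directly coupled qubits.

| | Ref. [3] | This work |
|---|---|---|
| Error analysis | 2 or 3 modes, one square tone | $N$ modes, many ramped tones |
| Collisions included | Major ones | All |
| Population error per gate | Order $\varepsilon^2$, estimated | $\le e^{-cL^2/\ln L}$, proved |
| Allocation cost | Typically exponential | Linear in $N$ |
| Other coherent errors | ZZ of one pair tuned numerically | All $O(\varepsilon^p)$, any $p$ |

Several of our tools are borrowed. The normal form adapts methods from asymptotic localization [17], prethermalization [18], and the many-body adiabatic theorem [19], with a spectral filter of the kind used in Ref. [20]. The final correction combines order-by-order Magnus cancellation [15] with commutator pulse sequences [21]. Our contributions are an allocation that keeps the intended resonances while removing all others up to a given order, the error bound it implies, and a correction whose depth is independent of $N$.

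Section II sets up the model and its normal form. Section III bounds the population error and allocates the frequencies. Section IV treats analog simulation and parallel gates, and Sec. V discusses limitations. The longer proofs are in the appendices.

## II. Parametric modulation on a lattice

### A. Qubit-modulated and coupler-modulated drives

We place $N$ modes, qubits or couplers, on a graph of degree at most $z$, with $z\ge2$. Each is a Duffing oscillator truncated to $d\ge3$ levels. With $\hbar=1$, $n_i=b_i^\dagger b_i$, and $h_i=n_i(n_i-1)/2$,

$$
H(t)=H_0+\sum_i\dot\phi_i(t)n_i+\sum_{\langle i,j\rangle}J_{ij}(b_i+b_i^\dagger)(b_j+b_j^\dagger)+\sum_iu_i(t)(b_i+b_i^\dagger), \tag{1}
$$

where $H_0=\sum_i(\omega_in_i+\alpha_ih_i)$ and $|J_{ij}|\le J$. This is the lattice model of Ref. [3] with optional microwave drives $u_i$. We collect the frequencies and anharmonicities in a vector $\boldsymbol\xi=(\omega_i,\alpha_i)_i$.

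A *target* $a$ is one of the two-mode transitions $|01\rangle\leftrightarrow|10\rangle$ (exchange), $|11\rangle\leftrightarrow|20\rangle$, and $|11\rangle\leftrightarrow|02\rangle$, or the one-mode transition $|0\rangle\leftrightarrow|1\rangle$. Its frequency is $\Omega_a=\mathbf c_a\cdot\boldsymbol\xi$, where $\mathbf c_a$ lists the changes of $(n_i,h_i)$ and has entries $0,\pm1$. The drives are

$$
\phi_i(t)=\sum_a\mathrm{Im}\big[x_{ia}(t)e^{i\Omega_at}\big],\qquad u_i(t)=\mathrm{Re}\big[y_i(t)e^{i\omega_it}\big]. \tag{2}
$$

The sum runs over two-mode targets whose modes are $i$ or neighbors of $i$, so it covers both modulation schemes. The drive $u_i$ addresses the one-mode target on $i$. A constant real $x_{ia}$ is the modulation index $\epsilon_p/\omega_p$ of Ref. [3]. Complex envelopes allow small detunings and chirps, and the tones need not be commensurate.

Fix an order $k\ge1$. The envelopes are $k$ times continuously differentiable and vanish, with these derivatives, at $t=0$ and $t=\tau$. For a time scale $\rho>0$, define

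$$
|f|_l=\sum_{j=0}^{l}\frac{\rho^j}{j!}\sup_t|f^{(j)}(t)|, \tag{3}
$$

and let $\sum_a|x_{ia}|_k\le\bar x$ and $|y_i|_k\le\bar y$ for all $i$.

For example, convolve a box of unit height with $k+1$ boxes of unit area and width $t_r/(k+1)$. The result is a flat-top pulse $f$ with ramps of length $t_r$ and $|f^{(j)}|\le[(2k+2)/t_r]^j$. Hence $|f|_k\le e$ for $\rho=t_r/(2k+2)$.

### B. Error of a square pulse

We first examine the error that is to be improved. Take the qubit pair of Ref. [3] in the rotating-wave approximation, and apply $\phi_1=x\sin\omega_pt$ with $\omega_p=\omega_2-\omega_1$ for $N_p$ periods. Let $\nu=(E_{11}-E_{02})/\omega_p$. Away from collisions, the leakage between dressed states is (Appendix A)

$$
P_{11\to02}=\frac{8J^2}{\omega_p^2}\,\mathcal A^2\sin^2\frac{N_p\vartheta}{2}+O(J^3),\qquad
\mathcal A=\sum_m\frac{\mathcal J_m(x)}{\nu+m}-\frac1\nu, \tag{4}
$$

uniformly in $N_p$. Here $\mathcal J_m$ is a Bessel function and $\vartheta=2\pi\nu+O(J^2)$. The error is therefore quadratic in $J$ except at special settings.

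The sidebands in Eq. (4) add as amplitudes. For the parameters of Ref. [3], $\mathcal A^2\approx2.3$ at $x=1.84$, the drive phase simulated there, but $\mathcal A^2\approx13.4$ at $x=-1.84$. In the same units, the sum of independent Rabi probabilities over all channels is about $6.0$ for either sign. That sum is thus not an upper bound in general, and a guarantee needs a different starting point.

### C. Floquet normal form

In the interaction picture of the first two terms of Eq. (1),

$$
V(t)=e^{iH_0t}\Big[\sum_{\langle i,j\rangle}J_{ij}B_iB_j+\sum_iu_iB_i\Big]e^{-iH_0t},\qquad B_i=b_ie^{-i\phi_i}+b_i^\dagger e^{i\phi_i}. \tag{5}
$$

Expanding in the carriers writes $V$ as a sum of *vertices*. A vertex acts on one edge or one mode and carries a factor $\exp(i\sum_am_a\Omega_at)$. We retain it if $\sum_a|m_a|\le M$, where $M\ge1$ is a photon cutoff. The other vertices will be bounded as a remainder.

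A *process of order $q$* is a sequence of $q$ transitions between Fock states, caused by retained vertices that form one cluster through shared modes. It involves at most $q+1$ modes. With $m_a$ now the total photon numbers, its detuning is

$$
\mathbf c\cdot\boldsymbol\xi,\qquad \mathbf c=(\Delta n_i,\Delta h_i)_i+\sum_am_a\mathbf c_a. \tag{6}
$$

We measure an operator $A=\sum_XA_X$, where $A_X$ acts on the set of modes $X$, by its strength per mode,
$\|A\|_{\rm loc}=\max_i\sum_{X\ni i}\sup_t\|A_X(t)\|$. For a frequency $\delta>0$, put

$$
\Gamma=4d(zJ+\bar y)e^{2\bar x}+\frac1{16\rho},\qquad \eta=\frac{100(k+1)\Gamma}{\delta},\qquad r_M=\frac{(2\bar x)^M}{M!}. \tag{7}
$$

**Lemma 1.** Let $\eta\le1$, and let $U(\tau)$ be the propagator of Eq. (1). There is a unitary $Y$, depending only on the idle circuit, $k$, and $\delta$, such that

$$
\tilde U=e^{iH_0\tau}\,Y^\dagger U(\tau)\,Y
$$

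is generated by a Hamiltonian $D(t)+R(t)$, with $D=\sum_{q=1}^kD_q$ and the following properties.

1. $D_q$ contains only processes of order at most $q$ whose detuning is smaller than $\delta$ in magnitude. Its terms act on connected sets of at most $q+1$ modes. First-order processes of zero detuning enter $D_1$ unchanged.
2. $\|D_q\|_{\rm loc}\le2\Gamma\eta^{q-1}$ and $\|R\|_{\rm loc}\le2\Gamma(\eta^k+r_M)$.

The proof is in Appendix B. The unitary $Y$ is an order-$k$ Schrieffer-Wolff transformation [22] of the idle circuit. As in Ref. [3], we use dressed states as the computational basis, so $\tilde U$ is the implemented operation. The same basis serves for every pulse.

## III. Frequency collisions in parametrically modulated lattices

### A. Intended and parasitic processes

We call a process *intended* if the integer vector $\mathbf c$ in Eq. (6) vanishes, and *parasitic* otherwise. An allocation has *margin* $\delta$ if every parasitic process of order at most $k$ obeys

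$$
|\mathbf c\cdot\boldsymbol\xi|\ge\delta. \tag{8}
$$

No choice of frequencies can detune an intended process, so we must determine what these processes do.

A *layer* is a set of targets on disjoint modes. It divides the lattice into *blocks*, each consisting of the modes of one target or of one remaining mode. A *sector* of a block is the span of the two target states, or any other single Fock state of the block.

**Lemma 2.** In a layer, intended processes preserve every sector. For any collection of exchange and one-mode targets, overlapping or not, they preserve every $h_i$.

*Proof.* On a mode outside all targets, $\mathbf c=0$ gives $\Delta n_i=0$. On the block of target $a$, it gives $(\Delta n,\Delta h)=-m_a\mathbf c_a$. If $m_a=0$, the block is unchanged.

Suppose $m_a\ne0$. Every target moves some mode between levels 0 and 1, and on that mode $\Delta h=0$ and $|\Delta n|=|m_a|$. The only distinct levels with equal $h$ are 0 and 1, so this mode moves between them and $|m_a|=1$. On the other mode, if there is one, $\Delta n=\pm1$, and $h(n+1)-h(n)=n$ fixes both levels. The block therefore makes its target transition.

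For the second statement, the vectors $\mathbf c_a$ have no $h$ entries. ∎

### B. Population error

Let $\Pi$ range over the projectors onto sectors of single blocks, and define

$$
P_e=\max_\Pi\|(1-\Pi)\tilde U\Pi\|^2. \tag{9}
$$

This is the largest probability that a gate or a spectator ends in an unwanted state, for the worst state of the rest of the lattice. Like the population error of Ref. [3], it excludes phase errors and errors in the target rotation. Those are treated in Sec. IV B.

**Theorem 1.** If the allocation has margin $\delta$ and $\eta\le1$, then for every layer and every $N$,

$$
P_e\le16(\Gamma\tau)^2(\eta^k+r_M)^2. \tag{10}
$$

*Proof.* By Lemma 1 and Eq. (8), $D$ contains only intended processes. Lemma 2 gives $[D,\Pi]=0$. Hence

$$
\|(1-\Pi)\tilde U\Pi\|\le\|\tilde U^\dagger\Pi\tilde U-\Pi\|\le\int_0^\tau\|[R,\Pi]\|\,dt .
$$

Each term satisfies $\|[R_X,\Pi]\|=\|[R_X,\Pi-\tfrac12]\|\le\|R_X\|$. Only terms that meet the block contribute, and a block has at most two modes. The integral is thus at most $2\tau\|R\|_{\rm loc}$. ∎

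Equation (10) applies to the exact evolution under Eq. (1). Processes above order $k$ and sidebands above $M$ are included, even when they are exactly resonant.

### C. Optimization of frequency allocation

#### 1. Allocation method

As in Ref. [3], frequencies and anharmonicities are design variables. Each may be chosen in its own prescribed closed window of width $W$. The windows may coincide, or may separate qubits from couplers. Define

$$
\ell=(z+1)(k+1),\qquad K=k(M+d),\qquad \mathcal N=[z(2K+1)]^{2\ell}. \tag{11}
$$

Let $\mathcal F$ be the set of nonzero integer vectors with entries of magnitude at most $K$ that are supported within a connected set of at most $\ell$ modes.

> **Algorithm 1: Sequential frequency allocation**
>
> 1. Set $\delta=W/(2\mathcal N)$. Order the entries of $\boldsymbol\xi$, anharmonicities first.
> 2. For the next entry, list $\mathcal N+1$ equally spaced candidates spanning its window.
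> 3. For each $\mathbf c\in\mathcal F$ whose last nonzero entry is this one, delete the candidates with $|\mathbf c\cdot\boldsymbol\xi|<\delta$.
> 4. Choose any remaining candidate and return to step 2 until all entries are set.

**Theorem 2.** Algorithm 1 always succeeds and uses $O(N\mathcal N\ell)$ arithmetic operations. Its output has margin $\delta=W/(2\mathcal N)$ for every choice of targets.

*Proof.* A process of order at most $k$ occupies a connected set of at most $k+1$ modes. Its tones involve only these modes and their neighbors, so $\mathbf c$ is supported within a connected set of at most $\ell$ modes. Each vertex changes an entry of $\mathbf c$ by at most $d+M$. Every parasitic process therefore has $\mathbf c\in\mathcal F$.

A connected set of $n$ modes is traced from any of its members by a walk of $2(n-1)$ steps around a spanning tree. A given mode thus lies in at most $z^{2\ell}$ connected sets of size at most $\ell$. Step 3 consequently examines at most $\mathcal N$ vectors.

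Each vector excludes an open interval of length at most $2\delta$, which is the candidate spacing. It deletes at most one candidate, so one survives. Later choices do not affect $\mathbf c\cdot\boldsymbol\xi$. ∎

One static allocation therefore serves all layers, and the windows need not grow with $N$. Shifting each parameter by up to $\delta/(4\ell K)$, with the tones following, leaves a margin $\delta/2$.

#### 2. Error scaling

**Corollary.** Fix $z$, $d$, and a constant $C_0$. Run Algorithm 1 with

$$
M=\lceil L^2\rceil,\qquad k+1=\Big\lfloor\frac{L}{12(z+1)\ln L}\Big\rfloor .
$$

Suppose that $\bar x\le C_0$, $\bar y\le C_0J$, $1/\rho\le C_0kJ$, and $J\tau\le\varepsilon^{-C_0}$. For $\varepsilon$ below a threshold independent of $N$, every layer obeys

$$
P_e\le\exp\Big[-\frac{L^2}{13(z+1)\ln L}\Big]. \tag{12}
$$

The allocation takes $O(N\varepsilon^{-1/2}L)$ operations.

*Proof.* For large $L$ we have $z(2K+1)\le L^3$, so $\ln\mathcal N\le6(z+1)(k+1)\ln L\le L/2$. Hence $\delta\ge W\varepsilon^{1/2}/2$. Since $\Gamma=O(kJ)$, we get $\eta=O(k^2\varepsilon^{1/2})$ and

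$$
\ln\eta^{2k}\le-[1-o(1)]\frac{L^2}{12(z+1)\ln L}.
$$

Finally, $r_M\le e^{-L^2}$ for large $L$, and the prefactor in Eq. (10) is $e^{O(L)}$. ∎

The right side of Eq. (12) falls faster than every power of $\varepsilon$. The hypotheses hold for the flat-top pulses of Sec. II A with index $1.84$ and ramps occupying any fixed fraction of a time $1/J$. They also allow the longer durations $\tau\sim W/J^2$ of coupler-modulated gates.

#### 3. A limit on every allocation

**Proposition.** Suppose the graph contains a path of $2n$ modes whose frequencies lie in a band of width $W'$. For $k\ge4n$, every allocation has margin at most $nW'/(2^n-1)$.

*Proof.* Divide the path into $n$ adjacent pairs and put one excitation in each. The $2^n$ resulting states have energies within a range $nW'$, so two differ by at most $nW'/(2^n-1)$. Connect them by one hop in each pair where they differ. On every other edge of the path, apply $b_i^\dagger b_j^\dagger$ followed by $b_ib_j$. This is a parasitic process with no photons and order below $4n$. ∎

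Keeping all parasitic detunings above $J$ is therefore possible only up to order $O(L)$ on a large lattice of fixed bandwidth. The order reached in the Corollary is within a factor $O(\ln L)$ of this limit. The Proposition limits detunings and is not a lower bound on $P_e$.

## IV. Applications

### A. Analog quantum simulation

An analog simulator drives many exchange targets at once, often with several tones on one mode. This creates mixed sidebands $m\Omega_a+m'\Omega_b$, which are absent from the four-qubit criteria of Ref. [3] but included in Eq. (8).

By the second part of Lemma 2, $D$ commutes with the projector onto $n_i\le1$. The proof of Theorem 1 applies unchanged to this projector. Under the hypotheses of the Corollary, the probability that a given mode leaves its qubit subspace obeys Eq. (12). This holds for any lattice size and filling, and for evolution times up to any fixed power of $1/\varepsilon$ in units of $1/J$.

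### B. Parallel $i$SWAP gates with arbitrary-order crosstalk cancellation

Intended processes still cause errors inside the computational subspace $\mathcal C$. For example, a ZZ coupling of order $J^2/W$ to a neighbor generically leaves an infidelity of order $\varepsilon^2$. Such terms can be canceled throughout the lattice.

Let all modes be qubits, with $J/C_0\le|J_{ij}|\le J$ on every edge. The anharmonicities need not be designed here and may have any given values $\alpha_i\le-W$. Let $U_\star$ apply $i$SWAP gates to any set of disjoint edges. The square pulse of Ref. [3] needs a time

$$
\tau_0=\frac{\pi}{2\mathcal J_1(1.84)\min|J_{ij}|}
$$

on the weakest edge.

**Theorem 3.** Fix an integer $p\ge1$ and $\mu>0$. There are constants $C$ and $\varepsilon_0$, depending only on $p,\mu,z,d,C_0$, with the following property. For $\varepsilon\le\varepsilon_0$, one allocation of the $\omega_i$ admits, for each $U_\star$, a pulse sequence of duration $(1+\mu)\tau_0$ such that

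$$
\big|\langle\psi|\tilde U^\dagger O\tilde U-U_\star^\dagger OU_\star|\psi\rangle\big|\le C\varepsilon^p\|O\| \tag{13}
$$

for every state $\psi\in\mathcal C$ and every observable $O$ on at most two modes. The modulation indices are at most $1.84$ and the microwave amplitudes at most $CJ$. The sequence is found by $O(N)$ calculations, each on a bounded number of modes.

Equation (13) bounds leakage, rotation errors, ZZ coupling, and many-body crosstalk together. In particular, the infidelity of each gate is $O(\varepsilon^p)$.

The difficulty is that correction pulses spread errors to further qubits and add errors of their own. We avoid this by using only weak entangling pulses, of angle $\beta=\varepsilon^{1/12}$, in the correction. Each step by which an error spreads then costs a factor of $\beta$, so only errors of bounded range need to be canceled. Appendix C gives the construction.

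## V. Summary and discussion

We have shown that the quadratic collision error of parametric gates can be reduced below every power of $J/W$, uniformly in the lattice size. A single static allocation, found in linear time, achieves this for ramped and simultaneous drives in both modulation schemes. For directly coupled qubits, a short correction stage extends the suppression to all coherent errors at any fixed order.

These are scaling results. At the values $J/2\pi=5$ MHz and detunings near $100$ MHz used in Ref. [3], the condition $\eta\le1$ fails by a wide margin. We therefore claim no improved fidelity for that device, and only the leading-order formula (4) is meant for direct numerical use there. We report no simulations.

The model assumes finitely many Duffing levels, a linear flux response, known parameters, and no decoherence. Theorem 3 also requires microwave control and does not cover coupler-modulated gates. Natural next steps are to evaluate the remainder $R$ at low order for a specific layout, in place of our worst-case estimates, and to extend the correction stage to tunable couplers.

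## Appendix A: Leakage under a square pulse

Let $U_T$ be the propagator over one period $T=2\pi/\omega_p$ on the states $|11\rangle,|02\rangle,|20\rangle$, in the idle dressed basis. At $J=0$ it is diagonal and independent of $x$. Being away from collisions means that its eigenvalues are then distinct.

At first order in $J$, the change from the bare to the dressed basis adds a term independent of $x$. This term cancels the transition amplitude at $x=0$. Therefore

$$
|\langle02|U_T|11\rangle|=\sqrt2J\Big|\int_0^Te^{i\nu\omega_pt}\big(e^{ix\sin\omega_pt}-1\big)dt\Big|+O(J^2).
$$

By the Jacobi-Anger expansion, the integral is $(e^{2\pi i\nu}-1)\mathcal A/(i\omega_p)$.

Let $\Lambda_{11}$ and $\Lambda_{02}$ be the exact eigenvalues, with phase difference $\vartheta$. First-order perturbation of the eigenvectors gives

$$
\langle02|U_T^{N_p}|11\rangle=\langle02|U_T|11\rangle\,\frac{\Lambda_{11}^{N_p}-\Lambda_{02}^{N_p}}{\Lambda_{11}-\Lambda_{02}}+O(J^2).
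$$

The error is uniform in $N_p$ because the eigenvalues have unit modulus. Equation (4) follows.

In Ref. [3], $\omega_p/2\pi=150$ MHz and $\nu=11/15$. The values $\mathcal J_{0,\dots,4}(1.84)\approx0.317,\,0.582,\,0.316,\,0.105,\,0.025$ give $\mathcal A\approx1.53$ at $x=1.84$ and $\mathcal A\approx-3.66$ at $x=-1.84$. In units of $8J^2/\omega_p^2$, the incoherent sum at leading order is

$$
\sum_m\frac{\mathcal J_m^2}{(\frac{11}{15}+m)^2}+\sum_m\frac{\mathcal J_m^2}{(\frac{37}{15}+m)^2}+\frac12\sum_{m\ne-1}\frac{\mathcal J_m^2}{(1+m)^2}\approx5.14+0.70+0.15 .
$$

The counterrotating channels add less than $0.01$.

## Appendix B: Proof of Lemma 1

### 1. Fast and slow times

In Eq. (5), replace $t$ by an independent variable $s$ in the carriers and in $e^{\pm iH_0t}$, keeping $t$ in the envelopes. Physical operators are recovered at $s=t$, where the time derivative is $\partial_s+\partial_t$.

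Extend Eq. (3) to operators, with the supremum over both times and derivatives in $t$ only. Put $\|A\|_l=\max_i\sum_{X\ni i}|A_X|_l$. The Leibniz rule shows that $|\cdot|_l$ is submultiplicative, and directly from the definition,

$$
\|\partial_tA\|_{l-1}\le(l/\rho)\|A\|_l. \tag{B1}
$$

Write $V=V^<+V^>$, where $V^<$ contains the retained vertices. The Fourier coefficients of $\pm\phi_i\pm\phi_j$ have total norm at most $2\bar x$. A discarded vertex arises only from powers of the phases of degree at least $M$. Since $\|b_i\|^2\le d$, expanding the exponentials gives

$$
\|V^<\|_k\le v,\qquad \|V^>\|_0\le v\,r_M,\qquad v=4d(zJ+\bar y)e^{2\bar x}. \tag{B2}
$$

If the terms of $A$ and $B$ have at most $n_A$ and $n_B$ modes, counting overlapping pairs gives $\|[A,B]\|_l\le2(n_A+n_B)\|A\|_l\|B\|_l$. Set $\sigma=k+1$. If the terms of $S$ and $B$ have at most $\sigma$ modes, iteration yields

$$
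\|\mathrm{ad}_S^{\,n}B\|_l\le(n+1)!\,(2\sigma\|S\|_l)^n\|B\|_l, \tag{B3}
$$

where $\mathrm{ad}_SB=[S,B]$.

### 2. Spectral filter

Define

$$
\chi(s)=\frac1{2\pi}\Big|\int_{-\delta/2}^{\delta/2}\sqrt{2/\delta}\,\cos(\pi\omega/\delta)\,e^{i\omega s}d\omega\Big|^2 .
$$

Plancherel's theorem gives $\int\chi=1$ and $\int s^2\chi=\pi^2/\delta^2$, so $\int|s|\chi\le\pi/\delta$. The Fourier transform of $\chi$ is the autocorrelation of the cosine window and vanishes for $|\omega|\ge\delta$. Let

$$
(\mathcal PA)(s)=\int\chi(s')A(s-s')\,ds',\qquad
(\mathcal IA)(s)=\int\chi(s')\int_{s-s'}^{s}A(s'')\,ds''\,ds'.
$$

Both maps preserve supports and Hermiticity, commute with $\partial_t$, and multiply each exponential $e^{i\omega s}$ by a number. The map $\mathcal P$ keeps $\omega=0$ unchanged and removes $|\omega|\ge\delta$. Moreover,

$$
\partial_s\mathcal IA=A-\mathcal PA,\qquad\|\mathcal PA\|_l\le\|A\|_l,\qquad\|\mathcal IA\|_l\le\frac\pi\delta\|A\|_l. \tag{B4}
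$$

### 3. Construction

Let $S=\sum_{q=1}^k\lambda^qS_q$ and $\Phi(x)=(e^x-1)/x$. At $\lambda=1$, the frame change $e^{-iS}$ transforms $V^<$ into $G-\partial_sS$, where

$$
G=\sum_{q\ge1}\lambda^qG_q=\lambda e^{i\,\mathrm{ad}_S}V^<-[\Phi(i\,\mathrm{ad}_S)-1]\,\partial_sS-\lambda\,\Phi(i\,\mathrm{ad}_S)\,\partial_tS. \tag{B5}
$$

The coefficient $G_q$ involves only those $S_{q'}$ with $q'<q$, and $G_1=V^<$. For $q\le k$, define recursively $S_q=\mathcal IG_q$ and $D_q=\mathcal PG_q$. By Eq. (B4), the full transformed Hamiltonian is $D+R$, with

$$
R=\sum_{q>k}G_q+e^{i\,\mathrm{ad}_S}V^>. \tag{B6}
$$

Operators with disjoint supports commute, and $\partial_t$ adds no vertex. By induction, $G_q$ consists of processes of order at most $q$, each oscillating in $s$ at its detuning. This proves property 1.

At $t=0$ and $t=\tau$, the envelopes and their derivatives vanish. There $S=e^{iH_0s}S^0e^{-iH_0s}$, where $S^0$ results from the same recursion for the idle circuit. Taking $Y=e^{-iS^0}$ gives the stated form of $\tilde U$.

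### 4. Estimates

Let $g_q$ be the norm of $G_q$ with index $l=\max(k+1-q,0)$, and define

$$
\gamma(\lambda)=\frac{2\pi\sigma}{\delta}\sum_{q\ge1}g_q\lambda^q .
$$

For $q\le k$ and the same index, $S_q$ has norm at most $\pi g_q/\delta$, and $\partial_sS_q$ has norm at most $2g_q$. Equation (B1) controls $\partial_tS_q$, which enters one order later. Inserting Eq. (B3) into Eq. (B5) gives, coefficient by coefficient,

$$
\gamma\preceq\Psi(\lambda,\gamma)=\frac{2\pi\sigma v}{\delta}\frac{\lambda}{(1-\gamma)^2}+\frac{2\gamma^2}{1-\gamma}+\frac{\pi k}{\rho\delta}\frac{\lambda\gamma}{1-\gamma}. \tag{B7}
$$

By Eq. (7),

$$
\Psi(1/\eta,\,1/8)\le\frac{8.21v+0.45/\rho}{100\,\Gamma}+\frac1{28}<\frac18 .
$$

Each coefficient on the right of Eq. (B7) involves only lower coefficients of $\gamma$. Induction on the partial sums therefore gives $\gamma(1/\eta)\le1/8$, that is,

$$
\sum_qg_q\eta^{-q}\le\frac{\delta}{16\pi\sigma}\le\frac{2\Gamma}{\eta}.
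$$

Since $\eta\le1$, we obtain $g_q\le2\Gamma\eta^{q-1}$ and $\sum_{q>k}g_q\le2\Gamma\eta^k$. By Eqs. (B2) and (B3), the last term of Eq. (B6) has norm at most $(8/7)^2vr_M\le2\Gamma r_M$. This proves property 2. ∎

The estimates do not use Hermiticity. They remain valid when real control parameters are continued to complex values within the bounds $\bar x$ and $\bar y$.

## Appendix C: Proof of Theorem 3

All constants below depend only on $p,\mu,z,d,C_0$. Set $k=2p$, $M=\lceil L^2\rceil$, and $Q=12p$.

### 1. Available gates

We use only exchange and one-mode targets, and run Algorithm 1 on the $\omega_i$ with the $\alpha_i$ already fixed. This secures Eq. (8) whenever $\mathbf c$ has a nonzero $\omega$ entry.

Any other process that leads out of $\mathcal C$ has detuning $\sum_i\alpha_i\Delta h_i$, with all $\Delta h_i\ge0$ and at least one positive. Its magnitude is at least $W\ge\delta$. Thus $D$ preserves $\mathcal C$ and contains only intended processes there. In steps 1–5 we restrict to $\mathcal C$ and ignore global phases.

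During a layer, with one qubit of each pair modulated, Lemmas 1 and 2 show that $D_1$ is a sum of the terms

$$
\tfrac12J_{ij}\mathcal J_1(x(t))(X_iX_j+Y_iY_j),\qquad \tfrac12\big(y_i(t)|0\rangle\langle1|_i+\text{H.c.}\big). \tag{C1}
$$

Here $X_i,Y_i,Z_i$ are Pauli operators. These terms generate exchange gates and all one-qubit rotations exactly.

For a flat-top pulse $f$, choosing $x=\mathcal J_1^{-1}\big(\beta f/(J_{ij}\int f)\big)$ gives $E=e^{-i\beta(X_iX_j+Y_iY_j)/2}$. The envelope is analytic in $\beta$ near zero. Since $EX_iEX_i=e^{-i\beta X_iX_j}$, every two-qubit Pauli rotation of angle $\pm\beta$ on an edge takes a bounded number of layers.

### 2. Weight of a Pauli string

A *generator* is a one-qubit Pauli operator or a two-qubit Pauli product on an edge. A *chain* starts at some $P_0=X_i$ and continues by $P_j\propto g_jP_{j-1}$, where the generator $g_j$ anticommutes with $P_{j-1}$. For a nonidentity Pauli string $P$, let $w(P)$ be the least number of two-qubit generators in a chain ending at $P$.

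(a) *If $P$ and $P'$ anticommute, then $w(PP')\le w(P)+w(P')$.* An optimal chain writes $P$ as a multiple of a nested commutator. By the Jacobi identity, $\mathrm{ad}_P$ is a combination of products in which the adjoint action of each member of that commutator occurs once. At least one product does not annihilate $P'$, and it extends a chain for $P'$ to one for $PP'$.

(b) *If $P$ is supported within a connected set of $n$ modes, then $w(P)\le2(n-1)$.* This is clear for $n=1$. Otherwise, take a leaf $j$ of a spanning tree, with parent $i$. If $P$ acts on both, one anticommuting generator on this edge removes its action on $j$. If $P$ acts on $j$ but not $i$, one generator reduces to the preceding case. Such steps are reversible, so each leaf is removed at a cost of at most two.

Let $\mathfrak g$ be the space of power series $\sum_Pa_P(\beta)P$ with $a_P=O(\beta^{w(P)})$. By (a), it is closed under commutators. It is also invariant under one-qubit rotations and under two-qubit rotations of angle $O(\beta)$ on edges.

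### 3. Pulse sequence

For each $P$ with $w(P)<Q$, take a shortest chain $g_1,\dots,g_n$ among those attaining $w(P)$. It lies in a connected set of at most $Q$ modes and repeats no string, so $n<4^Q$.

Put $E_j=e^{-i\beta g_j}$ for a two-qubit generator and $E_j=e^{-i\pi g_j/4}$ for a one-qubit generator. Define

$$
F_0(\theta)=e^{-i\theta P_0},\qquad F_j(\theta)=E_jF_{j-1}(\theta)E_j^{-2}F_{j-1}(-\theta)E_j .
$$

Then $F_j(0)=1$. For a two-qubit generator, anticommutation gives $F_j'(0)=-2i\sin(2\beta)\,g_jF_{j-1}'(0)$. For a one-qubit generator the sine is replaced by 1. Hence

$$
iF_n'(0)=\kappa_P\beta^{w(P)}[1+O(\beta^2)]\,P,\qquad\kappa_P=\pm2^{\,n+w(P)}. \tag{C2}
$$

The correction stage applies this circuit once for each $P$, with its own angle $\theta_P$. Each circuit overlaps a bounded number of others, so greedy coloring arranges them in a bounded number of layers. We fit these into equal time slots of total length $\mu\tau_0/2$.

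The target stage follows, with a flat top of length $\tau_0$ and two ramps of length $\mu\tau_0/4$. By continuity, amplitudes $|x|\le1.84$ can be chosen so that Eq. (C1) gives $U_\star$ exactly.

For complex $\beta$ in a fixed small disk and $|\theta_P|\le1$, the sequence has $\bar x\le C$ and $\Gamma\le CJ$, and it lasts $\tau\le C/J$. Since $k$ is fixed, $\mathcal N$ is bounded by a polynomial in $L$. Thus $\eta\le\beta_*^{11}$ for small $\varepsilon$, where $\beta_*=\varepsilon^{1/12}$.

Write $D_{q+1}=\beta_*^{11q}\hat D_q(t;\beta,\theta)$. By Lemma 1 and the remark ending Appendix B, $\hat D_q$ is analytic in the controls and $\tau\|\hat D_q\|_{\rm loc}\le C$ on this domain. We study the family

$$
D_1(t;\beta,\theta)+\sum_{q=1}^{k-1}\beta^{11q}\hat D_q(t;\beta,\theta), \tag{C3}
$$

which equals $D$ at $\beta=\beta_*$.

### 4. Cancellation order by order

The angles enter $D_1$ linearly, as $D_1=D_1|_{\theta=0}+\sum_P\theta_PA_P(t)$, where each $A_P$ is a one-qubit operator. Let $U_0(t)$ be generated by $D_1|_{\theta=0}$. It is the identity at the end of the correction stage and equals $U_\star$ at time $\tau$.

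The propagator of Eq. (C3) is $U_\star\mathcal U$, where $\mathcal U$ is generated by

$$
\mathcal K=U_0^{-1}\Big[\sum_P\theta_PA_P+\sum_q\beta^{11q}\hat D_q\Big]U_0 .
$$

The terms of $\hat D_q$ lie in connected sets of at most $q+2$ modes. During the correction stage, conjugation by $U_0$ preserves $\mathfrak g$. During the target stage, it at most doubles these sets. By (b), strings on the original or doubled sets have $w\le4q+6\le10q$. In both stages, therefore, the $q$th error term lies in $\beta^q\mathfrak g$.

If all $\theta_P=O(\beta)$, it follows that $\mathcal K\in\beta\mathfrak g$. The Magnus expansion gives $\mathcal U=e^{-i\mathcal M}$ as a formal power series, with $\mathcal M\in\beta\mathfrak g$.

Suppose that, for every $P$ with $w(P)<Q$, the coefficient of $P$ in $\mathcal M$ is $a_P\beta^{w(P)+r}$ plus higher powers. This holds for $r=1$ with $\theta=0$, and the $a_P$ are real. Make the update

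$$
\theta_P\to\theta_P-a_P\beta^r/\kappa_P. \tag{C4}
$$

The control part of $\mathcal K$ changes by an element of $\beta^r\mathfrak g$, and the error part by an element of $\beta^{r+1}\mathfrak g$. Every commutator term of the Magnus expansion also changes by an element of $\beta^{r+1}\mathfrak g$, since it contains a further factor in $\beta\mathfrak g$.

The remaining change is the time integral of the control part. Because $\int U_0^{-1}A_PU_0\,dt=iF_n'(0)$, Eq. (C2) shows that it cancels each $a_P\beta^{w(P)+r}P$. The hypothesis now holds for $r+1$.

Strings with $w(P)\ge Q$ have coefficients $O(\beta^Q)$ automatically. After $Q-1$ updates, we therefore have

$$
\mathcal U=1+O(\beta^Q) \tag{C5}
$$

as a power series.

Each $a_P$ is a sum of boundedly many integrals of nested commutators, involving only modes within a bounded distance of $P$. Cauchy's estimate bounds the Taylor coefficients that enter. By induction, the polynomials $\theta_P(\beta)$ have coefficients bounded independently of $N$ and $\varepsilon$, and $O(N)$ local calculations determine them.

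### 5. Remainder of the series

To make Eq. (C5) uniform in $N$, use instead the frame $U_0(t)|_{\beta=0}$. It consists of one-qubit rotations followed by gates on disjoint edges, and it also ends at $U_\star$. In this frame, $\mathcal U$ has a generator that is analytic in $\beta$, with terms on at most $2\sigma$ modes and local norm at most $C|\beta|/\tau$.

Compress $O$ to $\mathcal C$ and put $O'=U_\star^\dagger OU_\star$, which acts on at most $4\le2\sigma$ modes. In the Dyson series for $\mathcal U^{-1}O'\mathcal U$, the $j$th commutator acts on terms of at most $2\sigma j$ modes. The $n$th term is thus at most $(4\sigma C|\beta|)^n\|O\|$.

Consequently, $\mathcal U^{-1}O'\mathcal U-O'$ is analytic and bounded by $\|O\|$ on a disk $|\beta|\le\beta_0$ independent of $N$ and $\varepsilon$. It vanishes to order $Q$ by Eq. (C5). The Schwarz lemma at $\beta=\beta_*$ gives

$$
\|\mathcal U^{-1}O'\mathcal U-O'\|\le(\beta_*/\beta_0)^Q\|O\|\le C\varepsilon^p\|O\|. \tag{C6}
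$$

### 6. Remainder of the normal form

It remains to restore $R$ on the full Hilbert space, which we do by a Lieb-Robinson argument [23]. Let $l_i(O)=\sup\|[U_i,O]\|$ over unitaries on mode $i$, and $l(O)=\sum_il_i(O)$. Averaging $O$ over unitaries on each mode of $X$ in turn gives

$$
\|[A_X,O]\|\le2\|A_X\|\sum_{i\in X}l_i(O). \tag{C7}
$$

Let $U_D$ be the propagator of $D$, and put $O_t=U_D(\tau,t)^\dagger OU_D(\tau,t)$. Terms of $D$ that do not contain $i$ only rotate $[U_i,O_t]$ unitarily. The other terms change its norm at a rate of at most $2\sum_{X\ni i}\|[D_X,O_t]\|$.

Insert Eq. (C7), sum over $i$, and apply Grönwall's inequality. Since $l(O)\le4\|O\|$,

$$
l(O_t)\le4\|O\|\,e^{4\sigma\tau\|D\|_{\rm loc}}\le C\|O\|.
$$

Duhamel's formula, Eq. (C7), and Lemma 1 now give

$$
\|\tilde U^\dagger O\tilde U-U_D^\dagger OU_D\|\le2\|R\|_{\rm loc}\int_0^\tau l(O_t)\,dt\le C(\eta^{2p}+r_M)\|O\|\le C\varepsilon^p\|O\|.
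$$

Because $U_D$ preserves $\mathcal C$, this bound and Eq. (C6) prove Eq. (13). ∎
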